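\documentclass[12pt]{iopart}
\usepackage{amssymb}

\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Vb}{\bar V}
\newcommand{\Ft}{\tilde F}
\newcommand{\Te}{T_{\mathrm{eff}}}
\newcommand{\Prob}{\mathrm{Prob}}

\begin{document}

\title{Optimal efficiency of a heavy thermal Brownian motor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rigid body of mass $M$, colliding with particles of mass $m$ in two ideal
gases at temperatures $T_1>T_2$, can lift a load. Perturbation theory gives an
efficiency proportional to $m/M$ [Meurs and Van den Broeck, {\it J. Phys.:
Condens. Matter}, 2005]. We treat the Boltzmann-Master equation without
expansion and determine, up to absolute constants, the best efficiency $\eta^*$
over all convex shapes, densities and loads. For every sufficiently small
$\ep=\sqrt{m/M}$ and all temperatures, $\eta^*/(1-\eta^*)$ is of order
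$\min\{\lambda,\lambda^{1/4}+(\ep\lambda)^{1/3}\}$, where
$\lambda=\ep^2(T_1-T_2)/T_2$. An arbitrarily heavy motor can therefore approach
unit efficiency as $T_2/T_1\to0$. We show that it can do so at maximum power.
\end{abstract}

\section{Introduction}

An engine that touches two heat baths at once conducts heat through its own
fluctuating parts. This leak is the standard objection to Feynman's estimate of
the efficiency of the ratchet and pawl \cite{feynman,parrondo}. It can be
studied from first principles in the motor of Van den Broeck, Kawai and Meurs
\cite{vkm,mvg}, a set of linked convex units that collide with ideal gases.
Meurs and Van den Broeck \cite{mv} computed its efficiency at maximum power to
lowest order in the mass ratio. They found that the leak dominates, leaving an
efficiency proportional to $m/M$, and noted that larger values may be possible
outside this limit. The expansion has since been applied to refrigerators
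\cite{fridge}, rotors and three-dimensional bodies \cite{broek}, and nonlinear
response \cite{cleuren}. To our knowledge, it has remained unknown how efficient
a heavy motor of this type can be.

High efficiencies are known for related devices. Sokolov studied the
rectification of thermal noise by diodes and showed that two ideal diodes reach
the Carnot value \cite{sokolov}. Lee and Park reached it with a vane and a pawl
that are separate bodies, in a limit where the efficiency at maximum power
vanishes \cite{lee}. The rigid motor has no separate pawl, and its force-velocity
characteristic is restricted by the collision law. In this paper we show that a
flat face in a very cold gas nevertheless acts as a mechanical version of
Sokolov's diode. We find the order of its unavoidable losses, and with it the
order of the optimal efficiency at all temperatures.

\section{Model and basic results}

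We use the two-dimensional model of \cite{mv} with two units. Unit $i$ is a
convex body in an ideal gas of density $\rho_i$ and temperature $T_i$. The units
move together along the $x$ axis with velocity $V$, and a load pulls them in the
negative direction with force $F>0$. We set $k_B=M=T_1=1$ and write
\begin{eqnarray}
\fl \tau=T_2<1,\qquad \Delta=1-\tau,\qquad \ep=\sqrt{m/M},\qquad
B=\ep/\sqrt\tau,\qquad \lambda=B^2\Delta=B^2-\ep^2 .
\end{eqnarray}
Also $x_\pm=\max(\pm x,0)$. The notation $a\lesssim b$ means $a\le Cb$ with an
absolute constant $C$, and $a\asymp b$ means $a\lesssim b\lesssim a$. We assume
throughout that $\ep\le\ep_0$, a sufficiently small absolute constant.

Consider a surface element in a gas at temperature $T$, whose outward normal has
$x$ component $\sin\theta$. Let $Z\sqrt{T/m}$ be the velocity of a gas particle
along the inward normal. Then $Z$ has the standard Gaussian density $\phi$, and
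$\E$ will denote the average over $Z$. Define
\begin{eqnarray}
\fl \beta=\frac{\ep\sin\theta}{\sqrt T},\qquad \mu=\beta^2T\le\ep^2,\qquad
y=\beta V,\qquad \xi=y+Z,\qquad r=-\frac{2\beta T}{1+\mu}\,\xi .
\end{eqnarray}
In these variables the transition probability of \cite{mv} says that the jump
$V\to V+r$ occurs at rate $\xi_+\phi(Z)\,dZ\,d\omega_i$. Here $d\omega_i$ is
$\rho_i\sqrt{T_i/m}$ times the length of the element. The stationary
Boltzmann-Master equation, applied to a test function $\psi(V)$, reads
\begin{eqnarray}
\av{L_1\psi+L_2\psi-F\psi'}=0,\qquad L_i=\int L_\beta\,d\omega_i,\label{stat}\\
L_\beta\psi=\E\xi_+[\psi(V+r)-\psi(V)]+\beta T\psi'(V).\label{gen}
\end{eqnarray}
The last term in Eq.~(\ref{gen}) subtracts the static pressure. We are free to
include it because $\int\beta\,d\omega_i=0$ for a closed body. The linear
friction coefficients, assumed positive, and the effective temperature are
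\begin{eqnarray}
\gamma_i=\nu\int\mu\,d\omega_i,\qquad \nu=\sqrt{8/\pi},\qquad
\Te=\frac{\gamma_1+\tau\gamma_2}{\gamma_1+\gamma_2}\le1 .
\end{eqnarray}
Each unit has elements with both signs of $\beta$. Hence the jumps have a
positive density in both directions, and the generator applied to $V^{2n}$
behaves as a negative multiple of $|V|^{2n+1}$ at large $|V|$. By the usual
Lyapunov criterion \cite{meyn} there is a unique stationary state, and all its
moments are finite.

With $\Vb=\av V$, the heat taken from the hot gas, the heat given to the cold
gas and the work, all per unit time, are
\begin{eqnarray}
Q_1=\av{L_1V^2/2},\qquad Q_2=-\av{L_2V^2/2},\qquad P=F\Vb=Q_1-Q_2 .
\end{eqnarray}
The motor is an engine if $P>0$. Its efficiency is then $\eta=P/Q_1$, so that
$\eta/(1-\eta)=P/Q_2$. Let $\eta^*$ be the supremum of $\eta$ over all convex
units, densities and loads, at given masses and temperatures. Our main result is
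that, for all $\ep\le\ep_0$ and all $T_1>T_2>0$,
\begin{eqnarray}\label{main}
\frac{\eta^*}{1-\eta^*}\asymp
\min\left\{\lambda,\ \lambda^{1/4}+(\ep\lambda)^{1/3}\right\},\qquad
\lambda=\frac mM\,\frac{T_1-T_2}{T_2}.
\end{eqnarray}
The three regimes are listed in Table~\ref{tab}. The upper bound is derived in
section~\ref{sec:gen} and the lower bound in section~\ref{sec:spec}. In
section~\ref{sec:pow} we give, for all sufficiently large $\lambda$, a motor
whose efficiency at maximum power obeys
\begin{eqnarray}\label{emp}
1-\eta_{\mathrm{mp}}\lesssim\lambda^{-1/5}.
\end{eqnarray}

\begin{table}
\centering
\begin{tabular}{|c|c|c|}
\hline
Range & Optimal efficiency & Hot unit\\
\hline
$\lambda\le1$ & $\eta^*\asymp\lambda$ & needle\\
$1\le\lambda\le(M/m)^2$ & $1-\eta^*\asymp(MT_2/mT_1)^{1/4}$ & needle\\
$\lambda\ge(M/m)^2$ & $1-\eta^*\asymp(M/m)^{1/2}(T_2/T_1)^{1/3}$ & triangle\\
\hline
\end{tabular}
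\caption{The regimes of Eq.~(\ref{main}) and a hot unit that attains each order.
The cold unit is always a sharp triangle. The last line is the Triangula motor
of \cite{mv}, with unequal gas densities.}\label{tab}
\end{table}

We close this section with some elementary estimates. The function
$H(y)=2\E(y+Z)_+^2-1$ is increasing, with $H(0)=0$, $H'(0)=\nu$,
$0\le H''\le4$ and $H(-\infty)=-1$. It satisfies
\begin{eqnarray}\label{H}
H(y)\asymp y(1+y)\quad(y\ge0),\qquad -H(y)\asymp\frac{|y|}{1+|y|}\quad(y\le0).
\end{eqnarray}
With $G(y)=yH(y)\ge0$ it follows that
\begin{eqnarray}
y_+^2+y_+^3+\min(y^2,|y|)+|H-\nu y|\lesssim G,\nonumber\\
\E\xi_+^3\lesssim1+G,\qquad \sqrt\mu\,(|y|+|H|)\lesssim\mu+G. \label{G}
\end{eqnarray}
For the last inequality, treat $|y|\le\sqrt\mu$ and $|y|>\sqrt\mu$ separately.
The mean force and the mean energy transfer at velocity $V$ are
\begin{eqnarray}
\fl L_iV=\kappa_i-f_i(V),\qquad
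f_i=\int\frac{\beta T_iH(\beta V)}{1+\mu}\,d\omega_i,\qquad
\kappa_i=\int\frac{\beta T_i\mu}{1+\mu}\,d\omega_i,\\
\fl L_iV^2/2=V(\kappa_i-f_i)+\int\frac{2\mu T_i}{(1+\mu)^2}\,\E\xi_+^3\,d\omega_i .
\label{energy}
\end{eqnarray}
The drag $f_i$ is increasing, vanishes at $V=0$, and has
$Vf_i\asymp T_i\int G\,d\omega_i$. Since $|\beta|T=\sqrt{\mu T}$, integration of
Eq.~(\ref{G}) over the surface gives
\begin{eqnarray}
|\kappa_i|\lesssim\ep\sqrt{T_i}\,\gamma_i,\qquad
\sqrt{T_i}\,(\gamma_i|V|+|f_i|)\lesssim T_i\gamma_i+Vf_i,\label{e1}\\
|L_1V+\gamma_1V|\lesssim\ep(\gamma_1+Vf_1),\label{e2}\\
|L_iV^2/2+Vf_i|\lesssim T_i\gamma_i+\ep Vf_i .\label{e3}
\end{eqnarray}
In terms of the frictional losses $D_i=\av{Vf_i}\ge0$, Eq.~(\ref{e3}) implies
\begin{eqnarray}\label{heat}
Q_1\le C_0\gamma_1-D_1/2,\qquad Q_2\ge D_2/2-C_0\tau\gamma_2,
\end{eqnarray}
with an absolute constant $C_0$.

\section{Efficiency: general results}\label{sec:gen}

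\subsection{Entropy production}

Put $z=y-\mu Z$. A collision is the reflection $(\xi,z)\to(-\xi,z)$, which
preserves $dV\,dZ$ and $V^2/T+Z^2$. Let $p(V)$ be the stationary density,
$q=p(V)\phi(Z)$, and $q'$ the value of $q$ at the reflected point. The entropy
production of an element is
\begin{eqnarray}
\sigma_\beta=\int\xi_+\left[q\ln\frac q{q'}-q+q'\right]dV\,dZ
=h_\beta-\frac{\av{L_\beta V^2/2}}T\ \ge0,\\
h_\beta=\int\xi_+\,q\,\ln\frac{p(V)}{p(V+r)}\,dV\,dZ .
\end{eqnarray}
Here we used energy conservation and $\int\xi_+(q-q')\,dV\,dZ=\av y$.

The entropy of the motor is stationary, so
$\int h_\beta\,d\omega_1+\int h_\beta\,d\omega_2=0$. To justify this, note that
the stationary equation makes $F\,dp/dV$ integrable. We may thus take
$\psi=\ln\max(p,\delta)$ in Eq.~(\ref{stat}), and the load term is the integral
of a total derivative. As $\delta\downarrow0$, the positive and negative parts
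of the collision term converge monotonically. One of them is bounded, because
$q\ln(q'/q)\le q'$ and the moments are finite. With
$\sigma_i=\int\sigma_\beta\,d\omega_i$ we obtain
\begin{eqnarray}\label{second}
\sigma\equiv\sigma_1+\sigma_2=\frac{Q_2}\tau-Q_1=\frac\Delta\tau\,Q_2-P .
\end{eqnarray}
An engine therefore has $0<Q_2<Q_1$, and Eqs.~(\ref{heat}) and (\ref{e1}) give
\begin{eqnarray}\label{apriori}
P<Q_1\lesssim\gamma_1,\qquad D_1\lesssim\gamma_1,\qquad
D_2\lesssim\gamma_1+\tau\gamma_2,\qquad \av{|V|}\lesssim1 .
\end{eqnarray}

We need two further inequalities, valid at any load. The first limits the
entropy that the cold gas can remove. From $\ln x\le x-1$ and the substitution
$V\to V+r$ at fixed $Z$,
\begin{eqnarray*}
\fl -h_\beta\le\int\xi_+\phi(Z)[p(V+r)-p(V)]\,dV\,dZ
=\left[\left(\frac{1+\mu}{1-\mu}\right)^2-1\right]\av{\E\xi_+}.
\end{eqnarray*}
Consequently
\begin{eqnarray}\label{removal}
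\sigma_1+Q_1=-\int h_\beta\,d\omega_2
\lesssim\int\mu\,(1+|\beta|\av{|V|})\,d\omega_2 .
\end{eqnarray}
The second bounds currents by entropy production, in the manner of \cite{sst}.
If $g=g(|\xi|,z)$ is unchanged by the collision, then
$\av{\E\xi g}=\int\xi_+g\,(q-q')\,dV\,dZ$. Since
$q\ln(q/q')-q+q'\ge(\sqrt q-\sqrt{q'})^2$, the Cauchy-Schwarz inequality yields
\begin{eqnarray}\label{current}
\av{\E\xi g}^2\le2\sigma_\beta\,\av{\E|\xi|g^2}.
\end{eqnarray}

\subsection{Power}

Rectification comes from the nonlinear part of the drag. We write this part as a
current, so that Eq.~(\ref{current}) applies to it. Put $v=\mu(1+\mu)$. As
$\xi=z+(1+\mu)Z$, Gaussian integration by parts gives
\begin{eqnarray}
\E\xi g(z)=\E[zg(z)-vg'(z)].
\end{eqnarray}
The equation $zg-vg'=w$ is Stein's equation \cite{stein}. If $w$ has zero mean
for the centered Gaussian of variance $v$, it is solved by
\begin{eqnarray}\label{stein}
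g(z)=\pm\frac1v\int_0^\infty w(z\pm t)\,e^{-(|z|t+t^2/2)/v}\,dt
\qquad(\pm z\ge0).
\end{eqnarray}
With $s=\sqrt{1-\mu^2}$, we choose
\begin{eqnarray}
w(z)=s^2\left[H(z/s)-\nu z/s\right]-v .
\end{eqnarray}
This is the average of $2(z+sZ')_+^2-(1+\mu)-\nu sz$ over an independent
standard Gaussian $Z'$. Because $v+s^2=1+\mu$, it has the required zero mean.
Because $\mu^2+s^2=1$,
\begin{eqnarray}\label{nonlin}
\E\xi g(z)=\E w(y-\mu Z)=H(y)-\mu-\nu sy .
\end{eqnarray}

We have $|w|\lesssim\mu+z^2$ everywhere and $|w|\lesssim\mu+|z|$ for $z<0$. In
Eq.~(\ref{stein}), a factor $t^j$ in place of $w$ ($j=0,1,2$) gives at most a
constant times $v^{j/2}/(|z|+\sqrt v)$. Hence $|g|\lesssim\sqrt\mu+|z|$
everywhere and $|g|\lesssim1$ for $z<0$. It follows that
$g^2\lesssim\mu(1+Z^2)+y_+^2+\min(y^2,1)$, and so
\begin{eqnarray}\label{gbound}
\E|\xi|g^2\lesssim\mu+G(y).
\end{eqnarray}

By Eq.~(\ref{nonlin}), the force balance $F=\av{L_1V+L_2V}$ takes the form
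\begin{eqnarray*}
\fl F+\gamma'\Vb=N,\qquad
\gamma'=\nu\sum_i\int\frac{\mu s}{1+\mu}\,d\omega_i,\qquad
N=-\sum_i\int\frac{\beta T_i}{1+\mu}\av{\E\xi g}\,d\omega_i,
\end{eqnarray*}
where $\gamma'\ge(\gamma_1+\gamma_2)/2$. Equations (\ref{current}) and
(\ref{gbound}), and the Cauchy-Schwarz inequality over the surface, give
$N^2\lesssim\ep^2\sigma\sum_i(T_i\gamma_i+D_i)$. Now $P=F\Vb\le N^2/4\gamma'$.
Using Eqs.~(\ref{apriori}) and (\ref{second}), we conclude that every engine
obeys
\begin{eqnarray}\label{bound1}
P\lesssim\ep^2\,\Te\,\sigma\le\lambda\,\Te\,Q_2 .
\end{eqnarray}
Since $\Te\le1$, this proves $P/Q_2\lesssim\lambda$, which is the upper bound in
Eq.~(\ref{main}) for $\lambda\le1$.

\subsection{Spreading of the velocity}

The hot gas prevents the velocity from concentrating near zero, unless a large
force holds it there. Let $\ell\le1$ be at least as large as every $|\beta|$ on
the hot unit. Take the convex test function whose derivative is
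$\chi_\ell(V)=\max(-2\ell,\min(V,2\ell))$. In every collision the remainder
$\psi(V+r)-\psi(V)-r\psi'(V)$ is nonnegative. If $|V|\le\ell$, the hot
collisions with $1/4\le\xi\le1/2$ have a rate $\gtrsim d\omega_1$ and
$|r|\le\ell$. Their remainder is $r^2/2\gtrsim\mu$. Equation~(\ref{stat}) thus
gives
\begin{eqnarray}\label{spread}
\gamma_1\Prob(|V|\le\ell)\lesssim\av{(\chi_\ell+b)(F-L_1V-L_2V)} .
\end{eqnarray}
The constant $b$ is arbitrary, by the force balance.

Write $\Ft=F-\kappa_2$ and suppose that $D_1\lesssim\gamma_1$. Take $\ell=1/2$
and $b=0$. Then Eq.~(\ref{e2}) and $\Prob(|V|\le1/2)\ge1-2\av{|V|}$ lead to
\begin{eqnarray}\label{spread2}
\gamma_1\lesssim\gamma_1\av{|V|}+\av{\min(1,|V|)\,(|\Ft|+|f_2|)},
\end{eqnarray}
where a term of order $\ep\gamma_1$ has been absorbed on the left.

\subsection{Large temperature ratio}

Consider an engine with $\lambda\ge1$, so that $\tau\le\ep^2$ and
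$B^2\asymp\lambda$. We must show that
\begin{eqnarray}\label{bound2}
P\lesssim KQ_2,\qquad K=B^{1/2}+(\ep B^2)^{1/3}.
\end{eqnarray}
Note that $1\le K\le2B$. By Eqs.~(\ref{e2}) and (\ref{apriori}), the force
balance reads
\begin{eqnarray}\label{balance}
|\Ft+\gamma_1\Vb+\av{f_2}|\lesssim\ep\gamma_1 .
\end{eqnarray}

Suppose first that $D_2\le4C_0\tau\gamma_2$, so that the motor is itself cold.
Equation~(\ref{e1}) gives $\av{|V|}\lesssim\sqrt\tau\le\ep$ and
$\av{|f_2|}\lesssim\sqrt\tau\gamma_2$. Hence
$|\Ft|\lesssim\ep\gamma_1+\sqrt\tau\gamma_2$, and Eq.~(\ref{spread2}) becomes
$\gamma_1\lesssim\ep\gamma_1+\tau\gamma_2$. Thus $\Te\lesssim\tau$, and
Eq.~(\ref{bound1}) gives $P\lesssim\ep^2Q_2$, which is more than we need.

From now on $D_2>4C_0\tau\gamma_2$. Then $Q_2\ge D_2/4$, and
$|\kappa_2|\Vb\lesssim D_2$ by Eq.~(\ref{e1}). It suffices to bound either $P$
or $\Ft\Vb$ by a multiple of $KD_2$, and we may assume $\Ft>0$. Let
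$\Phi=\av{(f_2)_-}$ be the mean drag of the cold gas against backward motion.
Equation~(\ref{balance}) implies
\begin{eqnarray}\label{Phi}
\Ft+\gamma_1\Vb+\av{|f_2|}\le2\Phi+C\ep\gamma_1 .
\end{eqnarray}
We compare $\Phi$ with $c_0\gamma_1$, where $c_0$ is a small absolute constant.

{\it Weak drag, $\Phi\le c_0\gamma_1$.} For small $c_0$ and $\ep_0$,
Eqs.~(\ref{spread2}) and (\ref{Phi}) give $\av{|V|}\ge c$, with $c>0$
independent of $c_0$, and also $\Vb\le c/2$. Both $\av{V_+}$ and $\av{V_-}$ are
then at least $c/4$. By Eq.~(\ref{G}) and Jensen's inequality,
$\av{G(\beta V)}\gtrsim\beta^2+|\beta|^3$ for either sign of $\beta$. Since
$\mu=\tau\beta^2$ on the cold unit, Eq.~(\ref{removal}) gives
\begin{eqnarray*}
P<Q_1\lesssim\tau\int(\beta^2+|\beta|^3)\,d\omega_2\lesssim D_2 .
\end{eqnarray*}

{\it Strong drag, $\Phi>c_0\gamma_1$.} Now $\Ft$, $\av{|f_2|}$ and
$\av{|L_1V|}$ are all $\lesssim\Phi$. Equation~(\ref{spread}) with
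$\ell=\delta+\ep$ shows that, for any $\delta>0$,
\begin{eqnarray}\label{layer}
\Prob(|V|\le\delta)\lesssim(\delta+\ep)\,\Phi/\gamma_1 .
\end{eqnarray}
(For $\delta+\ep>1$ this is trivial.) Splitting the backward velocities at
$-\delta$, we have
\begin{eqnarray}\label{split}
\Phi\le D_2/\delta+|f_2(-\delta)|\,\Prob(|V|\le\delta).
\end{eqnarray}
A large backward drag entails some forward drag. Indeed, the velocities above
$\Vb/2$ contribute at least $\Vb/2$ to $\av V$, so that
$D_2\ge\frac12\Vb f_2(\Vb/2)$. Applying Eq.~(\ref{H}) to each element, we find
\begin{eqnarray}\label{ratio}
\fl |f_2(-\delta)|\lesssim\frac\delta\Vb(1+B\delta)(1+B\Vb)\,f_2(\Vb/2)
\lesssim\frac\delta{\Vb^2}(1+B\delta)(1+B\Vb)\,D_2 .
\end{eqnarray}
If $B\Vb\le1$, the choice $\delta=\Vb$ in Eqs.~(\ref{split}) and (\ref{ratio})
gives $\Ft\Vb\lesssim\Phi\Vb\lesssim D_2$. If $B\Vb>1$, choose
$\delta=\Vb/K\lesssim1/K$. Then $|f_2(-\delta)|\lesssim B^2D_2/K^2$, and
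Eqs.~(\ref{layer}) and (\ref{split}) give
\begin{eqnarray}
\fl \Phi\lesssim\frac{KD_2}\Vb+
\left(\frac{B^2}{K^3}+\frac{\ep B^2}{K^2}\right)\frac{D_2\Phi}{\gamma_1}
\lesssim KD_2\left(\frac1\Vb+\frac\Phi{\gamma_1}\right).
\end{eqnarray}
The last step uses $K^4\ge B^2$ and $K^3\ge\ep B^2$, which is the origin of the
two exponents. We obtain $\min(\Phi\Vb,\gamma_1)\lesssim KD_2$. As
$\Ft\Vb\lesssim\Phi\Vb$ and $P\lesssim\gamma_1$, Eq.~(\ref{bound2}) follows.
This completes the upper bound in Eq.~(\ref{main}).

\section{Efficiency: special cases}\label{sec:spec}

\subsection{Sharp units}

For the cold unit we take an isosceles triangle with apex angle $2\theta_0$,
pointing in the positive direction. Its base has $\beta=-B$. The hot unit is
either a copy of this triangle or a needle, by which we mean a thin rhombus
whose faces have $\beta=\pm\ep\sin\theta_0$. Multiplying $\rho_1$, $\rho_2$ and
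$F$ by a common factor only changes the unit of time. We may therefore put
$\gamma_1=1$, and each construction can be realized with arbitrarily dilute
gases.

We let $\theta_0\to0$ at fixed $\ep,\tau,\gamma_1,\gamma_2$ and $F$. To control
this limit, use $(V+r)^6-V^6-6V^5r\lesssim V^4r^2+r^6$, together with
$\E\xi_+r^2\lesssim\mu T(1+G)$ and $\E\xi_+r^6\lesssim\mu T(1+V^4G)$. With
Eq.~(\ref{e1}) this gives $L_iV^6\le-5V^5f_i+CT_i\gamma_i(1+V^4)$, whence
\begin{eqnarray}\label{moments}
\av{6FV^5+5V^5(f_1+f_2)}\lesssim(1+\tau\gamma_2)\av{1+V^4}.
\end{eqnarray}
So $\av{|V|^5}$ stays bounded as $\theta_0\to0$: the load controls positive $V$,
and the quadratic drag of the cold base controls negative $V$.

If $\psi''$ grows at most linearly, then $L_\beta\psi=O(\mu(1+V^4))$. The
slanted sides of a triangle have $\int\mu\,d\omega=O(\theta_0)$, so they drop
out of $\av{L_i\psi}$, $\av{|f_i|}$ and $D_i$. For the needle and Lipschitz
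$\psi''$, Taylor's formula gives
\begin{eqnarray}\label{OU}
L_1\psi=\psi''-V\psi'+O(\theta_0(1+V^4)).
\end{eqnarray}
Below we omit terms that vanish with $\theta_0$. The final bounds then hold,
with adjusted constants, for small nonzero $\theta_0$. If $\Pi$ is the static
pressure force on the cold base, we have
\begin{eqnarray}\label{base}
f_2=-\frac{\Pi H(-BV)}{1+\ep^2},\qquad \kappa_2=-\frac{\Pi\ep^2}{1+\ep^2},\qquad
\gamma_2=\nu\Pi B .
\end{eqnarray}

\subsection{The cold unit as a pawl}\label{sec:pawl}

Equation~(\ref{base}) shows that $f_2-\kappa_2\le\Pi$ at all velocities, whereas
$|f_2|\gtrsim\Pi B^2V^2$ for $V<0$. For large $B$ we can make $\Pi$ small and
$\Pi B^2$ large. Heuristically, the motor is then confined to $V>0$ at no cost.
With the needle one expects $p\propto\exp(-V^2/2-FV)$ on this half line, for
which $F\Vb=1-\av{V^2}=Q_1$ and $\eta=1$. We now estimate the actual losses.

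Let $1\le F\le B$. Introduce velocities $u\le\ell$, with $\ell=u$ for the needle
and $\ell=\ep$ for the hot triangle, and fix $u$ and $\Pi$ by
\begin{eqnarray}\label{choice}
B^2F^2\ell u^3=1,\qquad \Pi=C_1F^2u=\frac{C_1}{B^2\ell u^2}.
\end{eqnarray}
The large absolute constant $C_1$ is chosen below. We assume $F\ell\le1$ and
$C_1Fu\le1$. Then $\Pi\le F$, and $\tau\gamma_2=\nu\ep^2\Pi/B\le C_1Fu\le1$.

Put $X=\av{V_-^3}/(\ell u^2)$, so that $\av{V_-}\le u+\ell X$. From
Eq.~(\ref{heat}), $F\Vb\lesssim1$ and thus $\av{V_+}\lesssim1/F+\av{V_-}$. Both
hot units have $f_1\le V_+$. In Eq.~(\ref{spread}) take $b=2\ell$, so that
$0\le\chi_\ell+b\le4\ell$. This gives
\begin{eqnarray}\label{layer2}
\Prob(|V|\le\ell)\lesssim\ell\,(F+\av{V_+})\lesssim\ell\,(F+X).
\end{eqnarray}

Next take $\psi=V_-^2/2$, the kinetic energy of backward motion. For both hot
units,
\begin{eqnarray}\label{hotneg}
\av{L_1\psi}\lesssim\frac u\ell\,\Prob(|V|\le\ell)+X\lesssim Fu+X .
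\end{eqnarray}
For the needle, this holds because $L_1\psi\lesssim1$ for $V<u$ and
$\Prob(V<-u)\le X$. The region $V\ge u$ drops out as $\theta_0\to0$, since there
$\psi(V+r)\le|r|^3/u$. For the triangle, collisions with the base have $r>0$ and
cannot increase $\psi$. Only the last term of Eq.~(\ref{gen}) can, so
$L_1\psi\lesssim V_-/\ep$. Splitting at $V_-=u$ gives Eq.~(\ref{hotneg}).

The cold base also has $r>0$. Therefore $L_2\psi=0$ for $V\ge0$, and
$L_2\psi\le L_2V^2/2$ for $V<0$. Let $Q_2^-$ be the part of $Q_2$ that comes
from $V<0$. Equation~(\ref{e3}) bounds it from below and Eq.~(\ref{stat}) from
above:
\begin{eqnarray}
cC_1X-C\tau\gamma_2\le Q_2^-\le\av{L_1\psi}+F\av{V_-}\le C(Fu+X).
\end{eqnarray}
The constants $c,C>0$ do not depend on $C_1$. Fixing $C_1\ge2C/c$, we find
$X\lesssim Fu$ and $Q_2^-\lesssim Fu$. By Eq.~(\ref{energy}), the rest of $Q_2$
is at most $\Pi\av{V_+}$. Altogether,
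\begin{eqnarray}\label{pawl}
X\lesssim Fu,\qquad \av{V_-}\lesssim u,\qquad \av{V_+}\lesssim1/F,\qquad
Q_2\lesssim Fu .
\end{eqnarray}

Now set $F=1$. Equations (\ref{heat}) and (\ref{pawl}) give $D_2\lesssim u$.
They also give $Q_1=\Vb+Q_2\ge-C$, so that $D_1\lesssim1$. Then
Eq.~(\ref{spread2}) yields $1\lesssim\av{|V|}+u$. For sufficiently small $u$ we
conclude that
\begin{eqnarray}
P=\Vb=\av{|V|}-2\av{V_-}\gtrsim1,\qquad P/Q_2\gtrsim1/u .
\end{eqnarray}
The systematic speed is thus of the order of the thermal speed
$\sqrt{k_BT_1/M}$.

For the needle, Eq.~(\ref{choice}) gives $1/u=B^{1/2}$. For the triangle it
gives $1/u=(\ep B^2)^{1/3}$. The latter choice requires $u\le\ep$, that is
$B\ge\ep^{-2}$, which is exactly the range in which it is the better one. All
our conditions on $u$ hold once $\lambda$ exceeds an absolute constant
$\Lambda$. This proves the lower bound in Eq.~(\ref{main}) for
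$\lambda\ge\Lambda$.

\subsection{Moderate temperature ratio}

It remains to treat $\lambda\le\Lambda$, including arbitrarily small temperature
differences. Now $B\lesssim1$. We use the needle, a small absolute constant
$\gamma_2\le1$, and the load
\begin{eqnarray}
F=\frac{\gamma_2B\Delta}{8\nu}\le1 .
\end{eqnarray}
The needle has $Vf_1\gtrsim V^2$, so Eq.~(\ref{moments}) gives
$\av{V^6}\lesssim1$.

Let $\av{\cdot}_0$ be the average over the hot Maxwellian. For any continuous
$U$ with $|U|\lesssim1+V^2$,
\begin{eqnarray}\label{near}
|\av U-\av U_0|\lesssim\sqrt{\sigma_1}.
\end{eqnarray}
To see this, solve $Vg-g'=U-\av U_0$ by Eq.~(\ref{stein}) with $v=1$, which
gives $|g|\lesssim1+|V|$. Insert $g(z/\beta)=g(V-\beta Z)$ in
Eq.~(\ref{current}). As $\theta_0\to0$, $\beta^{-1}\E\xi g(V-\beta Z)$ tends to
$Vg-g'$, and summation over the faces gives Eq.~(\ref{near}). In particular,
$|\Vb|$ and $|Q_1|=|1-\av{V^2}|$ are $\lesssim\sqrt{\sigma_1}$.

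We claim that
\begin{eqnarray}\label{small}
\sigma_1\lesssim\gamma_2\Delta^2+F^2\lesssim\gamma_2\Delta^2 .
\end{eqnarray}
For $\tau\le1/2$, Eqs.~(\ref{removal}) and (\ref{heat}) give
$\sigma_1\le C\gamma_2-Q_2-F\Vb\lesssim\gamma_2+F\sqrt{\sigma_1}$, and the claim
follows. For $\tau>1/2$ we write the heat as a current. A collision changes
$V^2/2$ by $-2T\xi z/(1+\mu)^2$. Using $2\xi_+^2=\xi^2+\xi|\xi|$ and
$\E\xi^2z=\E\xi z^2+(1-\mu^2)y$, one finds
\begin{eqnarray}
L_\beta V^2/2=\frac T{(1+\mu)^2}\,\E\xi g,\qquad g=2v-z^2-|\xi|z .
\end{eqnarray}
On the cold base, $\av{\E|\xi|g^2}\lesssim\mu+\av{y^2+|y|^5}\lesssim B^2$. Hence
Eq.~(\ref{current}) gives $Q_2^2\lesssim\gamma_2\sigma$. Equation~(\ref{second})
then yields $\sigma\lesssim(\Delta\sqrt{\gamma_2}+F)\sqrt\sigma$, which proves
the claim.

By Eqs.~(\ref{OU}) and (\ref{base}), the force balance is
\begin{eqnarray}
\fl F+\left(1+\frac{\gamma_2}{1+\ep^2}\right)\Vb
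=\frac{\gamma_2B\av U}{\nu(1+\ep^2)},\qquad
U(V)=\frac{H(-BV)+\nu BV-\ep^2}{B^2}.
\end{eqnarray}
Here $|U|\le1+2V^2$. Under the hot Maxwellian $Z-BV$ has variance $1+B^2$, so
$\av{H(-BV)}_0=B^2$ and $\av U_0=\Delta$. If the constant $\gamma_2$ is small
enough, Eqs.~(\ref{near}) and (\ref{small}) give $\av U\ge\Delta/2$. The right
side of the force balance is then at least $2F$, so that $\Vb\ge F/2$. Finally,
\begin{eqnarray}
P\ge F^2/2\gtrsim\lambda\Delta,\qquad Q_1\lesssim\sqrt{\sigma_1}\lesssim\Delta .
\end{eqnarray}
Thus $\eta\gtrsim\lambda$, and Eq.~(\ref{main}) is proved in full.

\section{Maximum power}\label{sec:pow}

We turn to the criterion used in \cite{mv}, where the load on a given motor is
tuned to maximize the power. With a needle as the hot unit, the heat intake has
a ceiling that holds at every load and at nonzero $\theta_0$. Pairing the faces
$\beta$ and $-\beta$ in Eq.~(\ref{energy}) gives
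\begin{eqnarray}\label{ceiling}
\fl L_1V^2/2=\int\left[\frac{\mu\,\E|\xi|^3}{(1+\mu)^2}
-\frac{G(y)+G(-y)}{2(1+\mu)}\right]d\omega_1\le\nu\int\mu\,d\omega_1=\gamma_1 .
\end{eqnarray}
We used $\E|\xi|^3\le\nu+C(y^2+|y|^3)$, $G(y)+G(-y)\gtrsim y^2+|y|^3$ and the
smallness of $\mu$. In ordinary units, $Q_1\le\gamma_1k_BT_1/M$. We show that
almost all of this can be delivered as work.

Take the needle construction of section~\ref{sec:pawl} with
\begin{eqnarray}
F=B^{1/5},\qquad u=\ell=B^{-3/5},\qquad \Pi=C_1B^{-1/5}.
\end{eqnarray}
Its conditions hold for large $\lambda$, and $Fu=F^{-2}$. Equation~(\ref{pawl})
gives $Q_2\lesssim F^{-2}$ and $\av{V_-^2}\le u^2(1+X)\lesssim F^{-2}$.

For the forward velocities take $\psi=V_+^3/3$. By Eq.~(\ref{OU}),
$L_1\psi\le2V_+$. On the cold base, $\psi'L_2V\le0$. The remainder
$\psi(V+r)-\psi(V)-r\psi'(V)$ is at most $V_+r^2+r^3/3$, where
$0<r\le2\ep\sqrt\tau\,\xi$. It vanishes unless $V+r>0$. This condition means
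$y<2\mu\xi/(1+\mu)$ and forces $\xi\le2Z$. Hence
$L_2\psi\lesssim\tau\gamma_2(V_++\sqrt\tau)$. As $\tau\gamma_2\le1$ and
$\sqrt\tau\le1/F$, Eq.~(\ref{stat}) gives
\begin{eqnarray}
F\av{V_+^2}\lesssim\av{V_+}+1/F\lesssim1/F .
\end{eqnarray}
Since $F^{-2}\le\lambda^{-1/5}$, we arrive at
\begin{eqnarray}
P=1-\av{V^2}-Q_2\ge1-C\lambda^{-1/5}.
\end{eqnarray}
Now keep this motor and vary the load. By Eq.~(\ref{ceiling}), any load that
delivers at least this power has $\eta\ge P\ge1-C\lambda^{-1/5}$. This applies
in particular at maximum power, and proves Eq.~(\ref{emp}).

The factor $m/M$ found in \cite{mv} is therefore a true limitation, for every
shape and load, as long as $T_1/T_2$ is small compared with $M/m$. It ceases to
be one at larger temperature ratios. The engine does not become reversible
there, since $1-\eta^*$ remains much larger than the Carnot deficit $T_2/T_1$.
We have not evaluated $\ep_0$ or the constants in Eq.~(\ref{main}), and we do
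not claim that the exponent $1/5$ in Eq.~(\ref{emp}) is optimal.

\section*{References}
\begin{thebibliography}{99}
\bibitem{feynman} Feynman R P, Leighton R B and Sands M 1963 {\it The Feynman
Lectures on Physics} vol~1 (Reading: Addison-Wesley) chapter~46
\bibitem{parrondo} Parrondo J M R and Espa\~nol P 1996 {\it Am. J. Phys.}
{\bf 64} 1125
\bibitem{vkm} Van den Broeck C, Kawai R and Meurs P 2004 {\it Phys. Rev. Lett.}
{\bf 93} 090601
\bibitem{mvg} Meurs P, Van den Broeck C and Garcia A 2004 {\it Phys. Rev.} E
{\bf 70} 051109
\bibitem{mv} Meurs P and Van den Broeck C 2005 {\it J. Phys.: Condens. Matter}
{\bf 17} S3673 (arXiv:cond-mat/0505753)
\bibitem{fridge} Van den Broeck C and Kawai R 2006 {\it Phys. Rev. Lett.}
{\bf 96} 210601
\bibitem{broek} van den Broek M and Van den Broeck C 2008 {\it Phys. Rev. Lett.}
{\bf 100} 130601; arXiv:0803.0689
\bibitem{cleuren} Cleuren B and Eichhorn R 2023 {\it J. Stat. Mech.} 043202
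\bibitem{sokolov} Sokolov I M 1998 {\it Europhys. Lett.} {\bf 44} 278; 1999
{\it Phys. Rev.} E {\bf 60} 4946
\bibitem{lee} Lee J S and Park H 2017 {\it Sci. Rep.} {\bf 7} 10725
(arXiv:1611.07665)
\bibitem{meyn} Meyn S P and Tweedie R L 1993 {\it Adv. Appl. Probab.} {\bf 25}
518
\bibitem{sst} Shiraishi N, Saito K and Tasaki H 2016 {\it Phys. Rev. Lett.}
{\bf 117} 190601; Dechant A and Sasa S 2018 {\it Phys. Rev.} E {\bf 97} 062101
\bibitem{stein} Stein C 1972 {\it Proc. Sixth Berkeley Symp. on Mathematical
Statistics and Probability} vol~2 (Berkeley: University of California Press)
p~583
\end{thebibliography}

\end{document}
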